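\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fM}{\mathfrak{M}}
\allowdisplaybreaks

\begin{document}

\title{$L^p$ ($p>0$) Estimates for the Uniform Norm of Solutions\\ of Degenerate SPDEs without Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
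\maketitle

\begin{abstract}
We give a short proof of Qiu's maximum principle for linear, possibly degenerate stochastic partial differential equations (SPDEs) under a H\"ormander-type condition. The De Giorgi iteration is replaced by It\^o's formula for one convex function that blows up at a finite level, followed by optional stopping. The resulting estimate is sharper: for every $p>0$, the $p$-th moment of the uniform norm of the solution is bounded by $p$-th moments of the data. The accompanying $L^2$-theory and smoothing theorem are also proved in full.
\end{abstract}

\section{Introduction}

Fix $T\in(0,\infty)$ and a $d_1$-dimensional Wiener process $W$ on a complete filtered probability space $(\Omega,\sF,\{\sF_t\}_{t\ge0},\bP)$. On $Q=[0,T]\times\bR^d$ we study the Cauchy problem
\begin{equation}\label{SPDE}
\left\{\begin{aligned}
du&=\Big[\tfrac12(L_k^2+M_k^2)u+b^jD_ju+cu+f+L_k'g^k+M_k'h^k\Big]\,dt\\
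&\quad+\big[M_ku+\beta^ku+h^k\big]\,dW^k_t,\\
u(0)&=\underline u_0 .
\end{aligned}\right.
\end{equation}
Repeated indices are summed. The vector fields are $L_k=\sigma^{jk}D_j$ and $M_k=\theta^{jk}D_j$, and their divergence forms are $L_k'=D_j(\sigma^{jk}\cdot)$ and $M_k'=D_j(\theta^{jk}\cdot)$. The equation is called super-parabolic if the matrix $(\sigma^{ik}\sigma^{jk})$ is uniformly positive definite. We allow this matrix to degenerate.

Qiu \cite{Qiu} proved that \eqref{SPDE} is well posed in Sobolev spaces and that, under a H\"ormander-type condition $(\cH)$, it is smoothing and obeys a maximum principle. The maximum principle is the central result of that paper. We obtain it in the following form.

\begin{thm}\label{thm-intro}
Suppose that the coefficients are bounded together with all their spatial derivatives and that $(\cH)$ holds. Then, for every $p\in(0,\infty)$, the weak solution of \eqref{SPDE} satisfies
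\[
E\|u^\pm\|_{L^\infty(Q)}^p\le C\,E(N_T^\pm)^p,
\]
where $N_T^\pm$ is the sum of Lebesgue norms of $(\underline u_0^\pm,f^\pm,g,h)$ defined in \eqref{def-N}.
\end{thm}

The earlier proofs of such bounds that we know of, in the degenerate or rough-coefficient setting, go through an iteration. For super-parabolic equations in bounded domains, Moser's iteration was used by Denis, Matoussi and Stoica \cite{DMS} and by Dareiotis and Gerencs\'er \cite{DG}; the latter paper covers all $p>0$, with the same moment on both sides. Dareiotis and Gess \cite{DGess} extended the method to equations of porous medium type. A stochastic De Giorgi iteration was developed by Hsu, Wang and Wang \cite{HWW}. Under $(\cH)$, De Giorgi's method was used in \cite{Qiu} and, for obstacle problems, by Yang and Zhang \cite{YZ}. More recently, Agresti, Sauerbrey and Veraar \cite{ASV} approached De Giorgi--Nash--Moser estimates through stochastic flows.

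The proof in \cite{Qiu} needs a nonlinear recursion for the energies of infinitely many truncations of $u$, an exponential martingale bound at each level, a summation of the exceptional probabilities, and a separate estimate of all moments of the initial energy. We need none of these steps. Instead we follow the single functional
\[
\int_{\bR^d}\Big(\frac{u^+(t,x)}{1-u(t,x)}\Big)^{\gamma}dx
\]
for one large exponent $\gamma$. A smooth solution cannot reach the level $1$ unless this functional explodes. As long as the functional is at most $1$, the Sobolev inequality lets the dissipation absorb every superlinear term in its drift. Optional stopping then bounds the probability that $u$ reaches $1$, and linearity turns this into a bound for the whole tail of $\sup_Qu$.

Singular functionals have long been used to keep solutions away from a barrier that is built into the equation. This is done for thin films by Bernis and Friedman \cite{BF} and, closest to our argument, for stochastic Allen--Cahn equations by Bertacco, Orrieri and Scarpa \cite{BOS}. We borrow that idea. In our setting the barrier is artificial, the noise does not vanish on it, and spatial regularity is used only qualitatively. A test function of the form $u^+/(K-u^+)$ also occurs in the proof of \cite[Theorem 8.16]{GT}, where it is combined with Moser's iteration. The stopping argument is modelled on Khasminskii's test for non-explosion.

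Section 2 contains the assumptions and the full statement. Section 3 proves well-posedness and smoothing along the lines of \cite{Qiu}, with shorter computations, so that no result of that paper is assumed. The new argument is in Section 4.

\section{Preliminaries and statement of the results}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2=L^2(\bR^d)$. For $n\in\bR$, put $I^n=(1-\Delta)^{n/2}$ and $H^n=I^{-n}L^2$, with scalar product $\langle v,w\rangle_n=\langle I^nv,I^nw\rangle$ and norm $\|\cdot\|_n$. The same bracket denotes the induced duality between $H^{n+1}$ and $H^{n-1}$. Let $H^\infty=\bigcap_nH^n$ and $Q_t=[0,t]\times\bR^d$. Integrals with no indicated domain are over $\bR^d$. We abbreviate
\[
\cG=\tfrac12(L_k^2+M_k^2)+b^jD_j,\qquad B_k=M_k+\beta^k,\qquad Lv=(L_1v,\dots,L_{d_1}v),
\]
and define $Mv$ and $Bv$ likewise.

The space $\cS^2(H^n)$ consists of the continuous adapted $H^n$-valued processes with $E\sup_{t\le T}\|u(t)\|_n^2<\infty$. The space $\cL^2(H^n)$ consists of the progressively measurable ones with $E\int_0^T\|u\|_n^2\,dt<\infty$. A progressively measurable random field is in $\cL^\infty(C_b^\infty)$ if it and each of its $x$-derivatives are bounded uniformly in $(\omega,t,x)$.

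Let $\Psi_n$ be the class of pseudo-differential operators with symbols in $S^n_{1,0}(\bR^d\times\bR^d)$. It contains $I^n$ and, for integers $n\ge0$, the differential operators of order $n$ with $C_b^\infty$ coefficients. We use the following textbook facts; see \cite[Section 18.1]{Hor} and \cite[Chapter 1]{BCD}.

\begin{lem}\label{lem-standard}
(i) Operators in $\Psi_n$ are bounded from $H^{s+n}$ to $H^s$ for all $s\in\bR$. If $P_1\in\Psi_{n_1}$ and $P_2\in\Psi_{n_2}$, then $P_1P_2\in\Psi_{n_1+n_2}$ and $[P_1,P_2]\in\Psi_{n_1+n_2-1}$. Each of the corresponding bounds depends on finitely many seminorms of the symbols.

(ii) If $0\le s<d/2$ and $1/r=1/2-s/d$, then $H^s$ embeds continuously in $L^r(\bR^d)$. If $s>d/2$, it embeds continuously in the continuous functions vanishing at infinity.
\end{lem}

In particular, all operator bounds below are uniform in $(\omega,t)$.

\begin{defn}
A \emph{solution} of \eqref{SPDE} is a process that lies in $\cS^2(H^n)$ for some $n\in\bR$ and almost surely satisfies the time-integrated equation, in the sense of distributions, for all $t\in[0,T]$. A solution in $\cS^2(L^2)$ is called a \emph{weak solution}.
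\end{defn}

Let $\bV_0=\{L_1,\dots,L_{d_1}\}$, and obtain $\bV_{j+1}$ by adding to $\bV_j$ all brackets $[L_k,V]$ with $V\in\bV_j$. The assumptions of \cite{Qiu} are as follows.

\medskip\noindent
$(\cA1)$ \emph{All components of $\sigma,\theta,b,c,\beta$ are in $\cL^\infty(C_b^\infty)$.}

\medskip\noindent
$(\cH)$ \emph{For some integer $n_0\ge0$, each $D_i$ is a linear combination of elements of $\bV_{n_0}$ with coefficients in $\cL^\infty(C_b^\infty)$. We take the least such $n_0$ and put $\eta=2^{-n_0}$.}

\medskip\noindent
$(\cA2)$ \emph{One has $c\ge0$, $\underline u_0\in L^\infty(\Omega\times\bR^d)$, and all moments of $\|\underline u_0\|$ and $\|(f,g,h)\|_{L^2(Q)}$ are finite. For some $\bar p>d+2\eta$, with $\bar q=\frac{\bar p(d+2\eta)}{(\bar p+d+2\eta)\eta}$, the random variables $\|f\|_{L^{\bar q}(Q)}$, $\|(g,h)\|_{L^{\bar p/\eta}(Q)}$ and $\|h\|_{L^{2\bar q}(Q)}$ are essentially bounded.}

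\medskip\noindent
The associated quantities are
\begin{align*}
\Lambda^\pm_{\bar p,\infty}&=\|\underline u_0^\pm\|_{L^\infty(\Omega\times\bR^d)}+\|f^\pm\|_{L^\infty(\Omega;L^{\bar q}(Q))}+\|(g,h)\|_{L^\infty(\Omega;L^{\bar p/\eta}(Q))}+\|h\|_{L^\infty(\Omega;L^{2\bar q}(Q))},\\
\Lambda^\pm_p&=\|\underline u_0^\pm\|_{L^p(\Omega;L^2)}+\|(f^\pm,g,h)\|_{L^p(\Omega;L^2(Q))}.
\end{align*}
We need $(\cA2)$ only to recover the formulation of \cite{Qiu}. Our own estimate uses, for a finite exponent $q>1+\frac d{2\eta}$, the nondecreasing process
\begin{equation}\label{def-N}
\begin{split}
N_t^\pm={}&\|\underline u_0^\pm\|+\|\underline u_0^\pm\|_{L^\infty(\bR^d)}+\|f^\pm\|_{L^2(Q_t)}+\|f^\pm\|_{L^q(Q_t)}\\
&+\|(g,h)\|_{L^2(Q_t)}+\|(g,h)\|_{L^{2q}(Q_t)}.
\end{split}
\end{equation}
Constants $C$ may depend on $d,d_1,T$, on $n_0$ and the coefficient bounds in $(\cA1)$ and $(\cH)$, and on the exponents in the statement at hand. They never depend on the data $(\underline u_0,f,g,h)$.

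\begin{thm}\label{thm-main}
Assume $(\cA1)$. Let $m\in\bR$, $\underline u_0\in L^2(\Omega,\sF_0;H^m)$ and $f,g^k,h^k\in\cL^2(H^m)$, and put
\[
\cI_m=E\|\underline u_0\|_m^2+E\int_0^T\|(f,g,h)\|_m^2\,dt .
\]

(i) Equation \eqref{SPDE} has exactly one solution $u$. It lies in $\cS^2(H^m)$, and
\begin{equation}\label{est-L2}
E\sup_{t\le T}\|u(t)\|_m^2+E\int_0^T\|Lu\|_m^2\,dt\le C\cI_m .
\end{equation}
Under $(\cH)$, one also has
\begin{equation}\label{est-gain}
E\int_0^T\|u\|_{m+\eta}^2\,dt\le C\cI_m .
\end{equation}

(ii) Suppose that $(\cH)$ holds and $f,g^k,h^k\in\bigcap_n\cL^2(H^n)$. Then, for all $\eps\in(0,T)$ and $n\in\bR$, we have $u\in L^2(\Omega;C([\eps,T];H^n))$ and
\begin{equation}\label{est-smooth}
E\sup_{\eps\le t\le T}\|u(t)\|_n^2+E\int_\eps^T\|u\|_{n+\eta}^2\,dt\le C_\eps\Big\{E\|\underline u_0\|_m^2+E\int_0^T\|(f,g,h)\|_n^2\,dt\Big\}.
\end{equation}
Almost surely, all $x$-derivatives of $u$ exist and are continuous on $(0,T]\times\bR^d$.

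(iii) Suppose that $(\cH)$ holds and $m=0$. Then, for all $q\in(1+\frac d{2\eta},\infty)$ and $p\in(0,\infty)$,
\begin{equation}\label{est-max}
E\|u^\pm\|_{L^\infty(Q)}^p\le C\,E(N_T^\pm)^p .
\end{equation}
In particular, under $(\cA2)$,
\begin{equation}\label{est-Qiu}
E\|u^\pm\|_{L^\infty(Q)}^p\le C\big(\Lambda^\pm_{\bar p,\infty}+\Lambda^\pm_p\big)^p .
\end{equation}
\end{thm}

\begin{rmk}
This contains all three assertions of \cite[Theorem 2.2]{Qiu}. There, \eqref{est-Qiu} is stated with $\Lambda^\pm_{p/\theta_0}$ for some $\theta_0\in(0,1]$, and the proof takes $\theta_0=1/4$. We obtain $\theta_0=1$. Moreover, \eqref{est-max} requires neither a sign for $c$ nor bounds on the data that are uniform in $\omega$.
\end{rmk}

\section{$L^2$-theory and smoothing under the H\"ormander condition}

\subsection{Solvability in Sobolev spaces}

The energy inequality below rests on two cancellations. The first is the double-commutator cancellation familiar from the theory of degenerate SPDEs \cite{KR86}. The second, between $M_k'h^k$ and the It\^o correction, was exploited in \cite{Qiu}.

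\begin{lem}\label{lem-energy}
For $v\in H^{m+1}$ and $f,g^k,h^k\in H^m$, we have $|\langle v,B_kv\rangle_m|\le C\|v\|_m^2$ and
\begin{equation}\label{eq-energy}
\begin{split}
&2\langle v,\cG v+cv+f+L_k'g^k+M_k'h^k\rangle_m+\|Bv+h\|_m^2\\
&\qquad\le-\tfrac12\|Lv\|_m^2+C\big(\|v\|_m^2+\|(f,g,h)\|_m^2\big).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By density, take $v\in H^\infty$. Let $V$ be a differential operator of order at most one with real $C_b^\infty$ coefficients. Its adjoint in $H^m$ is $V^\dagger=I^{-2m}V^*I^{2m}$, where $V^*$ is the formal adjoint in $L^2$. Since $V+V^*$ is a multiplication operator, $R=V+V^\dagger$ lies in $\Psi_0$. It is symmetric in $H^m$, and therefore
\begin{gather*}
2\langle v,Vv\rangle_m=\langle v,Rv\rangle_m,\\
\langle v,V^2v\rangle_m+\|Vv\|_m^2=\langle Rv,Vv\rangle_m=\tfrac12\langle v,(RV+V^\dagger R)v\rangle_m .
\end{gather*}
As $RV+V^\dagger R=[R,V]+R^2\in\Psi_0$, both lines are $O(\|v\|_m^2)$.

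Apply the first line to $B_k$ and to the first-order operator $\cG+c-\frac12(L_k^2+B_k^2)$. Apply the second to $L_k$ and $B_k$. Note also that $(L_k')^\dagger+L_k$ and $(M_k')^\dagger+B_k$ lie in $\Psi_0$. Up to an error $O(\|v\|_m^2+\|(f,g,h)\|_m^2)$, the left side of \eqref{eq-energy} thus equals
\[
-\|Lv\|_m^2-2\langle Lv,g\rangle_m-\|Bv\|_m^2-2\langle Bv,h\rangle_m+\|Bv+h\|_m^2 .
\]
The last three terms add up to $\|h\|_m^2$, and Young's inequality handles the second.
\end{proof}

We call the data \emph{smooth} if $\cI_n<\infty$ for every $n$.

\begin{prop}\label{prop-exist}
In the setting of Theorem \ref{thm-main}, equation \eqref{SPDE} has a unique solution. It lies in $\cS^2(H^m)$ and satisfies \eqref{est-L2}.
\end{prop}

\begin{proof}
Add $\delta\Delta u$, with $\delta\ge0$, to the drift, and suppose that $u\in\cS^2(H^{m+1})$ solves the resulting equation. It\^o's formula for the squared norm \cite{KR81} and \eqref{eq-energy} give
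\[
\|u(t)\|_m^2+\frac12\int_0^t\|Lu\|_m^2\,ds\le\|\underline u_0\|_m^2+C\int_0^t\|(u,f,g,h)\|_m^2\,ds+2\int_0^t\langle u,B_ku+h^k\rangle_m\,dW^k_s .
\]
By Lemma \ref{lem-energy} and the Burkholder--Davis--Gundy inequality, the expected supremum over $[0,t]$ of the last term is at most $\frac12E\sup_{s\le t}\|u(s)\|_m^2+CE\int_0^t\|(u,h)\|_m^2\,ds$. Gronwall's lemma yields \eqref{est-L2}, with $C$ independent of $\delta$. Applied with a sufficiently negative index to the difference of two solutions, this proves uniqueness.

Now let the data be smooth and $\delta>0$. For every $n$, \eqref{eq-energy} gives
\[
2\langle v,(\delta\Delta+\cG+c)v\rangle_n+\|Bv\|_n^2\le-2\delta\|v\|_{n+1}^2+(C+2\delta)\|v\|_n^2 .
\]
A linear equation that is bounded and coercive in this sense on the triple $H^{n+1}\subset H^n\subset H^{n-1}$ has a unique solution in $\cS^2(H^n)\cap\cL^2(H^{n+1})$, by the variational theory \cite{KR81}. This solution $u_\delta$ does not depend on $n$. By the a priori estimate it is bounded in each $\cS^2(H^n)$, uniformly in $\delta$. The difference $u_\delta-u_{\delta'}$ solves \eqref{SPDE} with data $(0,\delta\Delta u_\delta-\delta'\Delta u_{\delta'},0,0)$, so it is $O(\delta+\delta')$ in each $\cS^2(H^n)$. The limit as $\delta\to0$ solves \eqref{SPDE}.

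For general data, mollify in $x$. By \eqref{est-L2} for differences, the corresponding pairs $(u,Lu)$ converge in $\cS^2(H^m)\times\cL^2(H^m)^{d_1}$. The limit is a solution and satisfies \eqref{est-L2}.
\end{proof}

\subsection{The subelliptic estimate and smoothing}

Condition $(\cH)$ enters only through the following estimate. The proof is Kohn's \cite{Kohn}; see also \cite{Kry,Qiu}.

\begin{lem}\label{lem-Kohn}
Under $(\cA1)$ and $(\cH)$, we have $\|v\|_{m+\eta}\le C(\|Lv\|_m+\|v\|_m)$ for all $v\in H^{m+1}$.
\end{lem}

\begin{proof}
Since $[L_k,I^m]\in\Psi_m$, it suffices to treat $m=0$. We may take $v\in H^\infty$ with $\|Lv\|+\|v\|=1$. We claim that $\|Vv\|_{2^{-j}-1}\le C$ for all $V\in\bV_j$ and $j\le n_0$. This is clear for $j=0$.

Assume the claim for $j$ and put $s=2^{-j}-1\le0$. Fix $k$ and $V\in\bV_j$, and let $P=I^{s-1}[L_k,V]\in\Psi_s$. Both $L_k^*P+PL_k$ and $V^*P+PV$ lie in $\Psi_s$. Hence
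\[
\|L_k^*Pv\|_{-s}\le C(\|L_kv\|+\|v\|)\le C,\qquad \|V^*Pv\|\le C(\|Vv\|_s+\|v\|_s)\le C .
\]
It follows that
\[
\|[L_k,V]v\|_{(s-1)/2}^2=\langle[L_k,V]v,Pv\rangle=\langle Vv,L_k^*Pv\rangle-\langle L_kv,V^*Pv\rangle\le C .
\]
As $(s-1)/2=2^{-j-1}-1$, the claim holds for $j+1$. Taking $j=n_0$ and using $(\cH)$, we get $\|D_iv\|_{\eta-1}\le C$ for every $i$, and so $\|v\|_\eta\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(i) and (ii)]
For smooth data, \eqref{est-gain} follows from \eqref{est-L2} and Lemma \ref{lem-Kohn}. It extends to general data by mollification. Together with Proposition \ref{prop-exist}, this proves (i).

For (ii), let $K$ be the expression in braces in \eqref{est-smooth}, and put
\[
w_j=t^ju,\qquad s_j=\min\{n,m+j\eta\},\qquad X_j=E\sup_{t\le T}\|w_j(t)\|_{s_j}^2+E\int_0^T\|w_j\|_{s_j+\eta}^2\,dt .
\]
By (i), $X_0\le CK$. For $j\ge1$, the process $w_j$ is the solution with data $(0,\,jw_{j-1}+t^jf,\,t^jg,\,t^jh)$. Since $s_j\le s_{j-1}+\eta$, assertion (i) gives inductively $w_j\in\cS^2(H^{s_j})$ and $X_j\le C_j(X_{j-1}+K)$. After finitely many steps $s_j=n$, and division by $t^j$ on $[\eps,T]$ gives \eqref{est-smooth}. The last statement of (ii) follows from Lemma \ref{lem-standard}(ii).
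\end{proof}

\section{$L^p$ estimates for the supremum of weak solutions}

We now assume $(\cA1)$ and $(\cH)$ and prove Theorem \ref{thm-main}(iii). Changing the signs of all data exchanges $u^+$ and $u^-$, so we treat only $u^+$ and write $N_t=N_t^+$. We may assume that $N_T<\infty$ almost surely. Then $N$ is adapted, nondecreasing and absolutely continuous in $t$; we denote its derivative by $\dot N$.

Put $\kappa=1+2\eta/d$ and $q'=q/(q-1)$. The hypothesis $q>1+\frac d{2\eta}$ says exactly that $q'<\kappa$. We can therefore fix $\gamma$ so large that
\begin{equation}\label{eq-gamma}
\gamma>\max\{3,\,d,\,p+1\},\qquad(\gamma+4)q'\le\gamma\kappa .
\end{equation}
Lemma \ref{lem-standard}(ii) and interpolation give $\|v\|_{L^{2\kappa}}\le C\|v\|_{\eta/\kappa}\le C\|v\|_\eta^{1/\kappa}\|v\|^{1-1/\kappa}$. By Lemma \ref{lem-Kohn}, then,
\begin{equation}\label{eq-Sob}
\int|v|^{2\kappa}\,dx\le C\big(\|Lv\|^2+1\big)\qquad\text{for all }v\in H^1\text{ with }\|v\|\le1 .
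\end{equation}

For $r<1$, define
\[
\psi(r)=\frac{r^+}{1-r},\qquad\Phi(r)=\psi(r)^\gamma .
\]
The function $\Phi$ is of class $C^3$ and vanishes on $(-\infty,0]$. Since $\psi'=(1+\psi)^2$ on $(0,1)$, we have
\begin{equation}\label{eq-Phi}
\Phi'=\gamma\psi^{\gamma-1}(1+\psi)^2,\qquad
\Phi''=\gamma(\gamma-1+2r)\,\psi^{\gamma-2}(1+\psi)^4,\qquad
\big|(\sqrt\Phi\,)'\big|^2\le\Phi'' .
\end{equation}

In the next two lemmas the data are smooth and $\underline u_0\le1/4$. By Proposition \ref{prop-exist}, the paths of $u$ are then continuous in every $H^n$. Let
\[
\zeta=\inf\Big\{t\in[0,T]:\ \sup_xu(t,x)\ge1\Big\},\qquad\inf\emptyset=\infty .
\]
All times $t$ below lie in $[0,T]$.

\begin{lem}\label{lem-Ito}
If $\zeta\le T$, then $\int\Phi(u(t))\,dx\to\infty$ as $t\uparrow\zeta$. For $t<\zeta$,
\[
d\int\Phi(u)\,dx=J_t\,dt+d\fM_t,
\]
where $\fM$ is a continuous local martingale on $[0,\zeta)$ and
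\begin{equation}\label{eq-J}
J_t\le-\frac14\int\Phi''(u)|Lu|^2\,dx+C\int\Big[\Phi(u)+(u+f^+)\Phi'(u)+\big(u^2+|(g,h)|^2\big)\Phi''(u)\Big]dx .
\end{equation}
\end{lem}

\begin{proof}
If $\zeta\le T$, the function $u(\zeta,\cdot)$ is Lipschitz and attains its maximum $1$ at some point $x_0$. For $x$ near $x_0$, the limit of $\Phi(u(t,x))$ as $t\uparrow\zeta$ is therefore at least a positive multiple of $|x-x_0|^{-\gamma}$. This is not integrable, since $\gamma>d$, and Fatou's lemma gives the first assertion.

For the second, stop when $\sup_xu$ first reaches $1-1/j$, where $j\ge2$ is arbitrary. Modify $\Phi$ above that level so that it belongs to $C^3(\bR)$. For $s>d/2$, the functional $v\mapsto\int\Phi(v)\,dx$ is then $C^2$ on $H^s$, with derivatives that are Lipschitz on bounded sets. So It\^o's formula in Hilbert space \cite[Section 4.4]{DPZ} applies. Omitting the argument $u$ of $\Phi$ and its derivatives, the drift is
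\[
J_t=\int\Big[\Phi'\,\big(\cG u+cu+f+L_k'g^k+M_k'h^k\big)+\tfrac12\Phi''\,|Mu+\beta u+h|^2\Big]dx .
\]
Integrate $L_k'$ and $M_k'$ by parts, and use the chain rule in the forms
\[
\Phi'\,\cG u=\cG[\Phi]-\tfrac12\Phi''\big(|Lu|^2+|Mu|^2\big),\qquad u\,\Phi''M_ku=M_k[u\Phi'-\Phi].
\]
The terms $\Phi''|Mu|^2$ and $\Phi''h^kM_ku$ cancel, which leaves
\[
J_t=\int\Big[\cG[\Phi]+\beta^kM_k[u\Phi'-\Phi]+(cu+f)\Phi'+\Phi''\big(-\tfrac12|Lu|^2-g^kL_ku+\tfrac12|\beta u+h|^2\big)\Big]dx .
\]
In the first two terms, move all derivatives onto the coefficients. Their contribution is then at most $C\int(\Phi+u\Phi')\,dx$. Since $\Phi'$, $u\Phi'$ and $\Phi''$ are nonnegative and $-g^kL_ku\le\frac14|Lu|^2+|g|^2$, we obtain \eqref{eq-J}.
\end{proof}

The next lemma takes the place of the iteration. It is a deterministic estimate at a fixed time.

\begin{lem}\label{lem-drift}
There is a constant $C_0\ge1$ such that, for almost every $(\omega,t)$ with $t<\zeta$, the following holds. If $\rho\in(0,1]$ satisfies $\int\Phi(u(t))\,dx\le\rho^\gamma$ and $N_t\le\rho$, then
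\[
J_t\le C_0\,\rho^\gamma\big(1+\dot N_t/\rho\big).
\]
\end{lem}

\begin{proof}
Put
\[
z=\psi(u)/\rho,\qquad v=z^{\gamma/2},\qquad F=f^+/\rho,\qquad G=|(g,h)|/\rho .
\]
Then $v\in H^1$ and $\|v\|^2=\int z^\gamma dx\le1$. Also $u^+\le\psi(u)=\rho z\le z$. Hence \eqref{eq-Phi} and \eqref{eq-J} give
\begin{equation}\label{eq-scaled}
\rho^{-\gamma}J_t\le-\frac14\|Lv\|^2+C\int S\,dx,\qquad S=z^{\gamma-2}(1+z)^4\big(z^2+zF+G^2\big).
\end{equation}
Where $z\le1$, we have $S\le32(z^\gamma+F^2+G^2)$. Where $z>1$, Young's inequality with exponents $q',q$ and \eqref{eq-gamma} give, for any $\delta>0$,
\[
S\le16\,z^{\gamma+4}\big(1+F+G^2\big)\le\delta z^{\gamma\kappa}+C_\delta\big(z^\gamma+F^q+G^{2q}\big).
\]
By \eqref{eq-Sob}, $\int z^{\gamma\kappa}dx\le C(\|Lv\|^2+1)$. For a small fixed $\delta$, the negative term in \eqref{eq-scaled} absorbs the resulting multiple of $\|Lv\|^2$, and so
\[
\rho^{-\gamma}J_t\le C+C\int\big(F^2+F^q+G^2+G^{2q}\big)dx .
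\]
Finally, $\nu_t=\|f^+\|_{L^q(Q_t)}$ is one of the nondecreasing summands of $N_t$. Thus $\nu_t\le\rho$, and
\[
\int F^q\,dx=\rho^{-q}\frac d{dt}\nu_t^q=q\rho^{-q}\nu_t^{q-1}\dot\nu_t\le q\dot N_t/\rho .
\]
The other three terms correspond in the same way to the other three time-dependent summands of $N_t$.
\end{proof}

\begin{prop}\label{prop-tail}
For all smooth data, $\ \bP\big(\sup_Qu\ge1\big)\le C\,E(N_T\wedge1)^{\gamma-1}$.
\end{prop}

\begin{proof}
Let $\eps\in(0,1/4)$ and $a_t=\eps+C_0N_t$. It suffices to prove the bound with $a_T$ in place of $N_T$ and with $C$ independent of $\eps$, and then to let $\eps\to0$.

The event $\{a_0>1/4\}$ belongs to $\sF_0$ and has probability at most $4^{\gamma-1}E(a_T\wedge1)^{\gamma-1}$. Replacing the data by zero on this event does not increase $a$ and, by uniqueness, does not change $u$ outside the event. So we may assume $a_0\le1/4$. Then $\underline u_0\le1/4$, and the two lemmas apply.

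For $t<\zeta$, put
\[
Y_t=a_t^\gamma+\int\Phi(u(t))\,dx .
\]
Since $\psi(\underline u_0)\le2\underline u_0^+$ and $\int(\underline u_0^+)^\gamma dx\le a_0^\gamma$, we have $Y_0\le(3a_0)^\gamma<1$. Let $\tau$ be the first time at which $Y=1$, or $\tau=T$ if there is no such time. By Lemma \ref{lem-Ito}, $\tau<\zeta$, and $Y_\tau=1$ on the event $\{\zeta\le T\}=\{\sup_Qu\ge1\}$.

For $t\le\tau$, the number $\rho=Y_t^{1/\gamma}$ satisfies $N_t\le a_t\le\rho\le1$. Lemma \ref{lem-drift} gives
\[
J_t\le Y_t\big(C_0+\dot a_t/a_t\big).
\]
On $[0,\tau]$, the drift of the process $Z_t=e^{-C_0t}\,Y_t/a_t$ is therefore
\[
\frac{e^{-C_0t}}{a_t}\Big[\gamma a_t^{\gamma-1}\dot a_t+J_t-Y_t\big(C_0+\dot a_t/a_t\big)\Big]\le\gamma a_t^{\gamma-2}\dot a_t .
\]
Integrating, and using $Z_0\le3^\gamma a_0^{\gamma-1}$ and $a_\tau\le a_T\wedge1$, we find
\[
0\le Z_{t\wedge\tau}\le(3^\gamma+2)(a_T\wedge1)^{\gamma-1}+\int_0^{t\wedge\tau}\frac{e^{-C_0s}}{a_s}\,d\fM_s .
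\]
This inequality shows that the local martingale on the right is bounded below by a constant. Its expectation is thus at most zero. Since $Z_\tau\ge e^{-C_0T}$ on $\{\zeta\le T\}$, we conclude that
\[
e^{-C_0T}\,\bP(\zeta\le T)\le EZ_\tau\le(3^\gamma+2)\,E(a_T\wedge1)^{\gamma-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(iii) and Theorem \ref{thm-intro}]
Suppose first that the data are smooth. Apply Proposition \ref{prop-tail} to the data divided by $\lambda>0$, and integrate in $\lambda$. Since $\gamma-1>p$,
\[
E\|u^+\|_{L^\infty(Q)}^p\le C\,E\int_0^\infty p\lambda^{p-1}\Big(\frac{N_T}\lambda\wedge1\Big)^{\gamma-1}d\lambda=\frac{C(\gamma-1)}{\gamma-1-p}\,EN_T^p .
\]

In general, convolve the data in $x$ with an approximate identity of nonnegative functions $\chi_j\in C_c^\infty(\bR^d)$ of integral one. The new data are smooth. The quantity $N_T$ does not increase, because $(\chi_j*\phi)^+\le\chi_j*\phi^+$ and convolution with $\chi_j$ contracts every Lebesgue norm. By \eqref{est-L2}, a subsequence of the corresponding solutions $u_j$ converges to $u$ almost everywhere on $\Omega\times Q$. Along it, $\|u^+\|_{L^\infty(Q)}\le\liminf_j\|u_j^+\|_{L^\infty(Q)}$ almost surely. Fatou's lemma gives \eqref{est-max}.

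Finally, assume $(\cA2)$. From $1/\bar q=\eta/\bar p+\eta/(d+2\eta)$ and $\bar p>d+2\eta$ we get
\[
\bar q>1+\frac d{2\eta},\qquad 2<2\bar q<\frac{\bar p}\eta .
\]
We may thus take $q=\bar q$, and $\|(g,h)\|_{L^{2\bar q}(Q)}\le\|(g,h)\|_{L^2(Q)}+\|(g,h)\|_{L^{\bar p/\eta}(Q)}$. Hence, almost surely,
\[
N_T\le\Lambda^+_{\bar p,\infty}+\|\underline u_0^+\|+3\|(f^+,g,h)\|_{L^2(Q)} ,
\]
and \eqref{est-Qiu} follows from \eqref{est-max}.
\end{proof}

\begin{rmk}
Smoothness of $u$ is used only to justify the calculus and to show that the functional explodes at the level $1$. The Lipschitz constant of $u$ appears in no estimate. This is why the bound passes to weak solutions, and why no It\^o formula for truncations of weak solutions is required.
\end{rmk}

\end{document}
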